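\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{component}{Component}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\s}{\mathfrak s}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Convergence of rebalanced Markov jump samplers]{Sharp convergence criteria and rates for rebalanced Markov jump samplers}
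\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rebalancing produces non-reversible jump processes with a prescribed stationary distribution, but does not guarantee that they converge.
We show that the relaxation time of any rebalanced process with momentum refreshments is determined, up to universal constants and one refreshment period, by the spectral gap of a reversible chain.
The jump rates may be unbounded.
For the Flip-Frog-Fresh sampler with one leapfrog step per jump, this leads to a necessary and sufficient condition for geometric ergodicity.
For smooth potentials with convex tails we obtain geometric ergodicity for every balancing function and all step sizes below the stability threshold of the integrator, which is sharp.
We also prove an explicit rate for smooth log-concave targets.
On a Gaussian family in dimension $d$ with condition number $\kappa\ge d$, the optimally tuned relaxation time has exact order $\kappa^{3/4}d^{1/4}$.
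\end{abstract}

\maketitle

\section{Introduction}

A Markov process is useful for Monte Carlo estimation only if it converges to its target, and the speed of convergence decides its cost.
Non-reversible samplers aim to increase this speed by keeping a direction of motion over many transitions.
The rebalancing device of \citet{JSSS} builds such samplers as jump processes in continuous time, extending ideas of \citet{Zanella} and \citet{PG}.
Their general result (Theorem~2 there) gives stationarity only.
They prove convergence for one instance, the Flip-Frog-Fresh sampler (FFF), assuming strongly convex tails, a growth condition on the balancing function, and a step size bound that shrinks with the convexity constant (Theorem~3 there).

This paper strengthens both results.
For every rebalanced process with refreshments we bound the relaxation time from above and below (Theorem~\ref{thm:main}).
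For FFF with a balancing function that is continuous at zero, geometric ergodicity turns out to be equivalent to a spectral gap for the Metropolis-adjusted Langevin algorithm (Theorem~\ref{thm:iff}).
As a consequence, the growth condition can be dropped, strong convexity can be weakened to convexity, and the step size bound can be replaced by the optimal one (Theorem~\ref{thm:tails}).
Finally, we find the exact order of the speed-up that FFF obtains from non-reversibility on ill-conditioned targets (Theorems~\ref{thm:rate} and~\ref{thm:lower}).

The underlying principle is that skew-detailed balance makes the positions at refreshment times a \emph{reversible} chain, to which conductance arguments apply.
\citet{AL} used the same symmetry to compare asymptotic variances, and for the exact Hamiltonian flow this chain is Hamiltonian Monte Carlo (HMC) with exponential durations \citep{BRSS}.
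We return from the chain to the process through a resolvent theorem of \citet{Wei}.
The closest general result is due to \citet{EL}, who use Wei's theorem to characterize relaxation times by the singular value gap of two independent copies of a process.
For lifted chains in discrete time, see \citet{Dubail}.
Work on particular samplers is discussed next to the corresponding statements, and all proofs are in the supplement.

\section{Convergence of the rebalancing device}\label{sec:general}

\subsection{Rebalanced jump processes}
Let $S=\cX\times\cV$ be a product of Polish spaces, with points $a=(q,p)$ made of a position and a momentum.
The target is a probability measure $\pi=\nu\otimes\rho$, where $\nu$ is not a point mass.
Norms and inner products of functions are those of $L^2(\pi)$.
Functions and subsets of $\cX$ are also regarded as functions and subsets of $S$.
The construction of \citet{JSSS} uses the following data.

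\begin{component}
A $\sigma$-finite measure $\tilde\pi\gg\pi$, and a measurable involution $\s$ that acts on the momentum only and preserves $\pi$ and $\tilde\pi$.
We fix an $\s$-invariant version $\varpi$ of $\dd\pi/\dd\tilde\pi$.
\end{component}

\begin{component}
A rate kernel $\tilde\mu$ with $\int\tilde\mu(a,S)\,\pi(\dd a)<\infty$ in \emph{skew-detailed balance}: the measure $\tilde\pi(\dd a)\tilde\mu(a,\dd b)$ is invariant under $(a,b)\mapsto(\s b,\s a)$.
\end{component}

\begin{component}
A \emph{balancing function}, that is, a nondecreasing $g\colon[0,\infty)\to[0,\infty)$ with $g(0)=0$, $g(1)=1$ and $g(t)=tg(1/t)$ for $t>0$.
These properties imply $\min\{1,t\}\le g(t)\le\max\{1,t\}$.
\end{component}

Put $\lambda_g(a,b)=g(\varpi(b)/\varpi(a))$, or $0$ if $\varpi(a)=0$, and $r(a)=\int\lambda_g(a,b)\tilde\mu(a,\dd b)$.
The rebalanced kernel is
\[
\mu(a,\dd b)=\lambda_g(a,b)\tilde\mu(a,\dd b)+\lambda_\s(a)\delta_{\s a}(\dd b),
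\qquad \lambda_\s=(r\circ\s-r)^+ ,
\]
and its total rate is $\lambda=\max\{r,r\circ\s\}$.
By \citet[Theorems~1 and~2]{JSSS}, $\pi(\lambda)<\infty$, and the jump process $Y$ with kernel $\mu$ is nonexplosive from $\pi$-almost every point and leaves $\pi$ invariant.
Let $Q_t$ be its semigroup.

The sampler $Z$ follows $Y$, but redraws its momentum from $\rho$ at the times of an independent Poisson process of rate $\gamma>0$.
Let $P_t$ be its semigroup and $\|P_t\|_0$ the operator norm on the mean-zero subspace $L^2_0(\pi)$.
The \emph{relaxation time} is $\trel=\inf\{t:\|P_t\|_0\le e^{-1}\}$.
We call $Z$ \emph{geometrically ergodic} if there is $c>0$ such that $\|P_t(a,\cdot)-\pi\|_{\mathrm{TV}}\le C(a)e^{-ct}$, with $C(a)<\infty$ for every $a\in S$.

\subsection{Refreshment chain and relaxation time}
For a $\nu$-reversible kernel $P$, write $\cE_P(f)=\langle f,f-Pf\rangle$.
Its spectral gap is the infimum of $\cE_P(f)/\Var_\nu(f)$ over nonconstant $f$.
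Let $\Pi v(q)=\int v(q,p)\rho(\dd p)$.

\begin{definition}
The \emph{refreshment chain} is the sequence of positions of $Z$ at the refreshment times.
Its kernel is $K=\int_0^\infty\gamma e^{-\gamma t}\,\Pi Q_t\Pi\,\dd t$.
\end{definition}

\begin{theorem}\label{thm:main}
The kernel $K$ is $\nu$-reversible and positive semidefinite.
If $G\in[0,1]$ denotes its spectral gap, then
\[
\|P_t\|_0\le e^{2-\gamma Gt/6}\quad(t\ge0),
\qquad
\frac{1-G}{2\gamma G}\le\trel\le\frac{18}{\gamma G}.
\]
In particular, $\trel<\infty$ if and only if $G>0$.
Moreover, geometric ergodicity of $Z$ implies $G>0$.
\end{theorem}

Thus $\trel+1/\gamma$ always lies between $1/(2\gamma G)$ and $19/(\gamma G)$.
No smoothness, irreducibility or bound on the rates is required.

\subsection{Comparison with Metropolization}
Let $T$ be a $\tilde\pi$-preserving bijection with $T^{-1}=\s T\s$.
The associated \emph{Metropolis chain} draws $p\sim\rho$ and moves from $q$ to the position of $T(q,p)$ with probability $\alpha=\min\{1,\varpi\circ T/\varpi\}$.
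It is $\nu$-reversible.
Denote its Dirichlet form by $\cE_\MH$ and its spectral gap by $G_\MH$.

\begin{theorem}\label{thm:compare}
\textup{(i)} If $\tilde\mu(a,\cdot)\ge\delta_{Ta}$ for all $a$, then $\cE_\MH\le(\gamma+2)\cE_K$, and so $G\ge G_\MH/(\gamma+2)$.

\textup{(ii)} If $\tilde\mu(a,\cdot)=\delta_{Ta}$ for all $a$ and $g(0+)=0$, then $G>0$ if and only if $G_\MH>0$.
\end{theorem}

\begin{remark}
For reversible processes, \citet{LVZ} prove an equivalence of spectral gaps when $g$ is bounded, and show that unbounded $g$ can behave in a qualitatively different way.
Part (ii) includes unbounded choices such as $g(t)=\sqrt t$.
With deterministic dynamics and a constant refreshment rate, such a choice cannot create exponential convergence when Metropolization lacks it.
We do not claim (ii) when $g(0+)>0$.
\end{remark}

\section{Convergence of samplers built with the device}

Let $\cX=\cV=\R^d$, let $\rho$ be standard Gaussian, and let $\s(q,p)=(q,-p)$.
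We assume that $e^{-U}$ is integrable and that $\nu(\dd q)\propto e^{-U(q)}\dd q$.
We say that $\nu$ satisfies a Poincar\'e inequality with constant $m>0$ if $m\Var_\nu(f)\le\|\nabla f\|^2$ for all bounded Lipschitz $f$.

\subsection{Hamiltonian dynamics}
Let $H(q,p)=U(q)+|p|^2/2$.
The leapfrog step $\LF(q,p)=(q',p')$ of size $\ep>0$ is
\[
q'=q+\ep p-\tfrac{\ep^2}2\nabla U(q),\qquad p'=p-\tfrac\ep2\bigl(\nabla U(q)+\nabla U(q')\bigr).
\]
FFF is the sampler obtained from Lebesgue measure $\tilde\pi$ and $\tilde\mu(a,\cdot)=\delta_{Ta}$ with $T=\LF^L$.
Its leapfrog rate is $r=g(e^{-\Delta H})$, where $\Delta H=H\circ T-H$.
The associated Metropolis chain is HMC, which for $L=1$ is the Metropolis-adjusted Langevin algorithm (MALA).

\begin{theorem}\label{thm:iff}
Let $U\in C^1(\R^d)$ be bounded below, and let $\ep$, $\gamma$ and $g$ be arbitrary.
\begin{enumerate}
\item[(i)] For every $L$, FFF is nonexplosive from every starting point.
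\item[(ii)] If $L=1$ and $G_\MH>0$, then FFF is geometrically ergodic, with $C(a)=Ce^{\theta H(a)}$ for some $C,\theta>0$.
\item[(iii)] For every $L$, if $g(0+)=0$ and FFF is geometrically ergodic, then $G_\MH>0$.
\end{enumerate}
\end{theorem}

For convex tails the criterion holds on the whole stability interval of the integrator.

\begin{theorem}\label{thm:tails}
Let $U\in C^2(\R^d)$ satisfy $0\preceq\nabla^2U\preceq MI$ outside some ball, with $M>0$.
If
\[
0<\ep<2/\sqrt M,
\]
then FFF with $L=1$ is geometrically ergodic and has $\trel<\infty$, for every balancing function and every $\gamma>0$.
If instead $U$ is a positive definite quadratic whose Hessian has largest eigenvalue $M$, and $g(0+)=0$, both conclusions fail for every $\ep>2/\sqrt M$.
\end{theorem}

Theorem~3 of \citet{JSSS} assumes that $\nabla U$ is $M_0$-Lipschitz, that $\nabla^2U\succeq m_0I$ outside a ball with $m_0>0$, that $\ep<2\sqrt{m_0}/M_0$, and that $g(t)=O(t/\log t)$.
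Under these hypotheses we may take $M\le M_0$, so the range of step sizes grows by a factor of at least $\sqrt{M_0/m_0}$.
Theorem~\ref{thm:tails} also covers exponential tails, for example any proper logistic regression posterior under a flat prior.
Its proof gives a spectral gap for MALA on the same range of $\ep$.
For small step sizes, compare \citet{DM} and \citet{LT}.
That vanishing acceptance probabilities rule out a gap goes back to \citet{RT}.

\begin{remark}
The proof in \citet{JSSS} also treats $L=1$, and some restriction on $L$ is necessary.
For $U=|q|^2/2$ and $\ep=\sqrt2$ we have $\LF^2=-\mathrm{id}$, so FFF with $L=2$ never changes $|q|$.
\end{remark}

Comparison with MALA cannot detect a gain from non-reversibility.
A direct estimate of the conductance of $K$ does.

\begin{theorem}\label{thm:rate}
There are universal constants $\vartheta,C>0$ with the following property.
Suppose that $0\preceq\nabla^2U\preceq MI$ on $\R^d$, that $\nabla^2U$ is $N$-Lipschitz in operator norm, and that $\nu$ satisfies a Poincar\'e inequality with constant $m\le M$.
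If $L=1$, $\gamma=\ep\sqrt m$ and
\begin{equation}\label{eq:step}
\ep^2\le\vartheta\min\Bigl\{\frac1{Md},\ \frac{\sqrt m}{M^{3/2}d^{1/2}+Nd^{3/2}}\Bigr\},
\end{equation}
then FFF has $\trel\le C/(\ep\sqrt m)$ for every balancing function.
With equality in \eqref{eq:step} and $\kappa=M/m$,
\begin{equation}\label{eq:rate}
\trel\le C\bigl(\kappa^{3/4}d^{1/4}+(\kappa d)^{1/2}+N^{1/2}(d/m)^{3/4}\bigr).
\end{equation}
\end{theorem}

At stationarity this sampler makes at most five jumps per unit time on average, since $\pi(r)\le2$ and $\gamma\le1$.
Time therefore measures gradient evaluations.
The proof uses the test function $p\cdot\nabla w(q)$, with $w$ solving a Poisson equation, which is borrowed from hypocoercivity theory \citep{DMS,CLW}.

The closest quantitative work is \citet{BRa}.
For an adjusted kinetic Langevin scheme whose acceptance variable persists between steps, he bounds the mixing time from a warm start by the last two terms of \eqref{eq:rate}, up to logarithms.
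He also observes numerically a growth like $\kappa^{3/4}$ under the standard acceptance rule.
Square-root dependence on $\kappa$ for other Hamiltonian samplers is obtained by \citet{BRb} and \citet{Ob}.
Hence \eqref{eq:rate} is not a record among all sampling algorithms.
It is an operator norm bound for FFF itself, with no logarithmic factors and a step size independent of the accuracy and the initial law.
Section~\ref{sec:gauss} shows that its first term cannot be improved.

\subsection{Bouncy Particle dynamics}
The Bouncy Jump sampler (BJS) of \citet{JSSS} uses $\tilde\pi=\dd q\,\rho(\dd p)$.
Its kernel $\tilde\mu$ superposes the step $(q,p)\mapsto(q+\ep p,p)$ at rate one and the reflection of $p$ in $\nabla U(q)^\perp$ at rate $\ep(p\cdot\nabla U(q))^+$.
No convergence result is given there.
The Metropolis chain of the step is random walk Metropolis, and Theorem~\ref{thm:compare} yields the following.

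\begin{proposition}\label{prop:bjs}
If $\nabla U$ is Lipschitz and $\nu$ satisfies a Poincar\'e inequality, then BJS has $\trel<\infty$ for all $\ep$, $\gamma$ and $g$.
The same holds if the reflections are omitted.
\end{proposition}

\section{Gaussian benchmark}\label{sec:gauss}

Let $d\ge3$ and $\kappa=M/m\ge2$, and consider
\begin{equation}\label{eq:gauss}
U(q)=\frac12\sum_{i=1}^d\omega_iq_i^2,\qquad
\omega_1=m,\quad \omega_i=M\ (i\text{ even}),\quad \omega_i=M/2\ (i\ge3\text{ odd}).
\end{equation}
We use two fast frequencies because the flips caused by a single one vanish at $\ep^2\omega_i=2$.

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ such that, for the target \eqref{eq:gauss} and all $\ep,\gamma>0$, FFF with $L=1$ and $g(t)=\sqrt t$ has
\[
\trel\ge c\min\{\kappa,\ \kappa^{3/4}d^{1/4}\},
\]
while MALA has $1/G_\MH\ge c\kappa$.
\end{theorem}

For $\kappa\ge d$, Theorems~\ref{thm:rate} and~\ref{thm:lower} together give
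\[
\inf_{\ep,\gamma}\trel\asymp\kappa^{3/4}d^{1/4}.
\]
So FFF improves on every tuning of MALA by a factor of order at least $(\kappa/d)^{1/4}$.
On the other hand, its minimal flip rate is still too large to reach order $\sqrt\kappa$ in fixed dimension.

\bigskip
\setcounter{section}{0}\renewcommand\thesection{S\arabic{section}}
\setcounter{equation}{0}\renewcommand\theequation{S\arabic{equation}}
\renewcommand\thelemma{S\arabic{lemma}}

\section{General theory: Proofs of Section~\ref{sec:general}}

Throughout the supplement, $\tau$ is an independent exponential time with rate $\gamma$.
The positive constants $c,C$ may change from line to line.
We use three known results.
\begin{enumerate}
\item[(R1)] \citep{LS} If a $\nu$-reversible kernel $P$ satisfies $\cE_P(\ind_A)\ge\Phi\,\nu(A)$ whenever $\nu(A)\le1/2$, then its spectral gap is at least $\Phi^2/8$.
\item[(R2)] \citep[Theorem~1.3]{Wei} Let $\cA$ generate a strongly continuous contraction semigroup on a complex Hilbert space. If $\|(i\omega-\cA)v\|\ge\Psi\|v\|$ for all real $\omega$ and all $v$ in the domain, then $\|e^{t\cA}\|\le e^{2-\Psi t}$. (We have rounded Wei's constant up to $2$.)
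\item[(R3)] \citep[Proposition~2.1]{RR} Let $P$ be an irreducible, aperiodic and geometrically ergodic kernel with invariant law $\pi$. Then there are $V\ge1$ with $\pi(V)<\infty$, $C<\infty$ and $\varrho<1$ such that $|P^nv-\pi(v)|\le C\varrho^nV$ whenever $|v|\le V$.
\end{enumerate}
Define the flow $J(\dd a,\dd b)=\pi(\dd a)\mu(a,\dd b)$ and the form
\[
\cE(v,w)=\frac12\int(v(b)-v(a))(w(b)-w(a))\,\dd J,\qquad \cE(v)=\cE(v,v).
\]

\begin{lemma}\label{lem:basic}
The measure $J$ is invariant under $(a,b)\mapsto(\s b,\s a)$, and both its marginals equal $\lambda\pi$.
Each $\Pi Q_t\Pi$ is self-adjoint.
For bounded $f$ on $\cX$, the function $u(a)=\E_af(Y_\tau)$ satisfies $\Pi u=Kf$ and
\begin{align}
\gamma(u-f)(a)&=\int(u(b)-u(a))\,\mu(a,\dd b)\qquad\text{for $\pi$-almost every }a,\label{eq:res}\\
\gamma\cE_K(f)&=\gamma\|u-f\|^2+\cE(u).\label{eq:dir}
\end{align}
\end{lemma}

\begin{proof}
The function $\varpi(a)\lambda_g(a,b)$ is symmetric in $(a,b)$ and $\s$-invariant in each argument.
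Also, the map $(a,b)\mapsto(\s b,\s a)$ fixes every pair $(a,\s a)$.
This proves the invariance of $J$, and the marginals agree because $\lambda\circ\s=\lambda$.
Hence, on nonnegative functions, $\mu$ has $\pi$-adjoint $\s\mu\s$, where $\s$ acts by composition.
Taking adjoints termwise in the expansion over the number of jumps,
\begin{equation}\label{eq:paths}
Q_t=\sum_{n\ge0}\int_{t_0+\dots+t_n=t}e^{-t_0\lambda}\mu\,e^{-t_1\lambda}\cdots\mu\,e^{-t_n\lambda}\,\dd t_1\cdots\dd t_n,
\end{equation}
gives $Q_t^*=\s Q_t\s$.
Since $\s\Pi=\Pi\s=\Pi$, the operator $\Pi Q_t\Pi$ is self-adjoint.

Conditioning on the earlier of $\tau$ and the first jump gives $(\gamma+\lambda)u=\gamma f+\mu u$, which is \eqref{eq:res}.
Multiply by $u$ and integrate.
As $J$ is finite with equal marginals, we get $\gamma\langle u,f-u\rangle=\cE(u)$.
Now \eqref{eq:dir} follows from $\cE_K(f)=\langle f,f-u\rangle$.
\end{proof}

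\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic} and its proof, $K$ is self-adjoint and $\langle f,Kf\rangle=\|u\|^2+\cE(u)/\gamma\ge0$.
The contraction semigroup $Q_t$ is strongly continuous on $L^2(\pi)$, because $|Q_tv-v|\le2\|v\|_\infty(1-e^{-t\lambda})$ for bounded $v$.
Let $\cL$ be its generator.
Conditioning on the refreshment times shows that $P_t$ is generated by the bounded perturbation $\cA=\cL+\gamma(\Pi-I)$.

\emph{Upper bound.}
We may assume $G>0$.
Fix $\omega\in\R$ and put $R_\omega=(\gamma+i\omega-\cL)^{-1}$, so that $\|R_\omega\|\le1/\gamma$.
Let $K_\omega=\gamma\Pi R_\omega\Pi=\E[e^{-i\omega\tau}\Pi Q_\tau\Pi]$.
For a complex unit vector $f\in L^2_0(\nu)$, the number $k(t)=\langle f,\Pi Q_t\Pi f\rangle$ is real and lies in $[-1,1]$.
Therefore
\[
x:=\operatorname{Re}\langle f,(I-K_\omega)f\rangle=\E[1-k(\tau)\cos\omega\tau].
\]
Put $y=\E[1-\cos\omega\tau]=\omega^2/(\gamma^2+\omega^2)$.
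The inequalities $1-k\cos\phi\ge(1-k)-(1-\cos\phi)$ and $1-k\cos\phi\ge\frac12\sin^2\phi$ give
\[
x\ge G-y,\qquad x\ge\frac{\omega^2}{\gamma^2+4\omega^2}\ge\frac y4 .
\]
Thus $x\ge G/5$.
Now let $(i\omega-\cA)v=w$ with $v\in L^2_0(\pi)$.
Then $v=R_\omega w+\gamma R_\omega\Pi v$, and so $(I-K_\omega)\Pi v=\Pi R_\omega w$.
It follows that $\|\Pi v\|\le5\|w\|/(\gamma G)$ and $\|v\|\le\|w\|/\gamma+\|\Pi v\|\le6\|w\|/(\gamma G)$.
Applying (R2) on $L^2_0(\pi)$ gives both upper bounds.

\emph{Lower bound.}
For nonzero $u\in L^2_0(\pi)$ in the domain we have $\|P_tu\|\ge\|u\|-t\|\cA u\|$.
Hence, as in \citet{Chat} and \citet{EL},
\begin{equation}\label{eq:sv}
\trel\ge\frac{\|u\|}{2\|\cA u\|}.
\end{equation}
For $f\in L^2_0(\nu)$ take $u=\gamma R_0f$.
Then $\cA u=\gamma(Kf-f)$ and $\|u\|\ge\|Kf\|$.
Let $f$ run through approximate eigenvectors of $K$ for the spectral value $1-G$.

\emph{Geometric ergodicity implies $G>0$.}
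Convergence from every point makes $P_1$ irreducible and aperiodic, so (R3) provides $V$.
Let $0<\nu(A)\le1/2$.
No constant below depends on $A$.
Define
\[
Dv(a)=\E_a\bigl[v(Z_1);\ \text{all refreshments in $(0,1]$ occur at positions in }A\bigr].
\]
Under $\pi$, the position at the first refreshment has law $\nu$ and is independent of its time.
So $\pi(D1)\le1-2c_0$ with $c_0=(1-e^{-\gamma})/4$.
Put $W=1+\delta V$ with $\delta=c_0/\pi(V)$.
Then $\pi(DW)\le1-c_0$ and $DW\le P_1W\le CV$.
By (R3) there is $n$ with
\[
P_nDW\le1-c_0+\delta V/2\le(1-c_0)W .
\]
Iterating, the stationary probability that all refreshments up to time $t$ occur in $A$ is at most $Ce^{-ct}$.
The $j$th refreshment precedes time $j/(2\gamma)$ with probability at most $e^{-cj}$.
Thus $K_A=\ind_AK\ind_A$ satisfies $\langle\ind_A,K_A^j\ind_A\rangle\le C\theta^j$ for some $\theta<1$.
As $K_A$ is positive semidefinite, Jensen's inequality for its spectral measure gives
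\[
\bigl(\langle\ind_A,K\ind_A\rangle/\nu(A)\bigr)^j\le C\theta^j/\nu(A).
\]
Letting $j\to\infty$ yields $\cE_K(\ind_A)\ge(1-\theta)\nu(A)$, and (R1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Write $R=\varpi\circ T/\varpi$.
Since $T$ preserves $\tilde\pi$,
\begin{equation}\label{eq:push}
\int R\,(F\circ T)\,\dd\pi\le\pi(F)\qquad(F\ge0).
\end{equation}

(i) The formula $\cE_\MH(v)=\frac12\int\alpha(v\circ T-v)^2\dd\pi$ extends $\cE_\MH$ to functions on $S$.
We have $\cE_\MH(v)\le\cE(v)$ because $\alpha\le g(R)$, and $\cE_\MH(v)\le2\|v\|^2$ by \eqref{eq:push}.
For bounded $f$, the Cauchy--Schwarz inequality and \eqref{eq:dir} give
\[
\cE_\MH(f)\le\bigl(\cE(u)^{1/2}+\sqrt2\,\|f-u\|\bigr)^2\le(\gamma+2)\cE_K(f).
\]
The general case follows by density.

(ii) Suppose $G>0$.
Let $\nu(A)\le1/2$ and $\Phi=\cE_\MH(\ind_A)=\int_{A\cap T^{-1}A^c}\alpha\,\dd\pi$.
We first remove from $A$ the states that may leave it at a high rate.
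Set
\[
D_0=\{a\in A:Ta\notin A,\ R(a)>1\},\qquad D=D_0\cup\s D_0,\qquad B=A\setminus D .
\]
Then $\pi(D)\le2\Phi$, and flips do not leave $B$.
Since $g(0+)=0$, for each $\eta>0$ there is $C_\eta$ with $g(t)\le\eta+C_\eta t$ for all $t$.
If $a\in B$ and $Ta\notin B$, then either $Ta\in D$, or $Ta\notin A$ and $R(a)=\alpha(a)$.
By \eqref{eq:push},
\[
J(B\times B^c)\le\eta\nu(A)+C_\eta(\pi(D)+\Phi)\le\eta\nu(A)+3C_\eta\Phi .
\]
A path from $A$ to $A^c$ either starts in $D$ or jumps from $B$ to $B^c$.
At stationarity, the expected number of such jumps before $\tau$ is $J(B\times B^c)/\gamma$.
Hence
\[
\tfrac12G\nu(A)\le\cE_K(\ind_A)=\PP_\pi(Y_0\in A,\,Y_\tau\notin A)\le2\Phi+\bigl(\eta\nu(A)+3C_\eta\Phi\bigr)/\gamma .
\]
Take $\eta=\gamma G/4$ and apply (R1) to get $G_\MH>0$.
The converse is (i).
\end{proof}

\section{Ergodicity criterion for FFF: Proof of Theorem~\ref{thm:iff}}

Part (iii) follows from Theorems~\ref{thm:main} and~\ref{thm:compare}.
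For (ii), we must pass from $L^2$ decay to convergence from every point without a bound on the rates.
Normalize $U\ge0$.
Constants in this section may depend on the sampler, but not on the state.

\subsection{Energy along an orbit}
\begin{lemma}\label{lem:orbit}
For every $L$ and $a$, the process $Y$ started at $a$ is nonexplosive, and for all $b\in S$ and $t,x\ge0$,
\[
Q_t(a,\{b\})\le e^{H(a)-H(b)},\qquad \PP_a\bigl(H(Y_\tau)\ge H(a)+x\bigr)\le Ce^{-cx}.
\]
\end{lemma}

\begin{proof}
The process stays in the countable set $\{T^ka,\s T^ka:k\in\mathbb Z\}$.
On this set $e^{-H(b)}\mu(b,\{b'\})=e^{-H(b')}\mu(\s b',\{\s b\})$.
So \eqref{eq:paths} gives $Q_t(a,\{b\})=e^{H(a)-H(b)}Q_t(\s b,\{\s a\})$, which proves the first bound.

Label $T^ka$ by $(k,+)$ and $\s T^ka$ by $(k,-)$, and run the process on the labels.
A leapfrog jump sends $(k,\pm)$ to $(k\pm1,\pm)$, and a flip changes the sign.
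Call a leapfrog jump \emph{slow} if $\Delta H\ge-1$.
Slow jumps have rate at most $e$, so their number is dominated by a Poisson process of rate $e$.
Since $H\ge0$, infinitely many of the steps $k\to k+1$ with $k\ge0$ are slow, and likewise for $k\to k-1$ with $k\le0$.
Therefore only finitely many labels are visited in bounded time, and there is no explosion.

The sites $k\ge0$ that can be reached with at most $n$ slow jumps form $n+1$ runs, along each of which $H$ drops by more than $1$ per step.
Counting both directions and both signs, at most $4(n+1)$ such labels have their energy in a given interval of length one.
Summing the first bound over the intervals $H(a)+x+[j,j+1)$, $j\ge0$, gives
\[
\PP_a\bigl(H(Y_\tau)\ge H(a)+x\bigr)\le\Bigl(\frac e{e+\gamma}\Bigr)^{n+1}+\frac{4(n+1)e^{-x}}{1-e^{-1}} .
\]
Take $n=\lfloor x\rfloor$.
\end{proof}

Bounded time intervals contain finitely many refreshments, so this proves part (i).

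\subsection{Waiting for a smoothing step}
Let $L=1$.
A \emph{cycle} from $q$ draws $p\sim\rho$, runs $Y$ from $(q,p)$ for time $\tau$, and ends at a position $\hat q$.
It \emph{succeeds} if it contains exactly one jump and this is a leapfrog jump.
Otherwise it \emph{fails}.
For a small ball $A$ we have $G_\MH\nu(A)/2\le\cE_\MH(\ind_A)\le\int_A\Pi\alpha\,\dd\nu$.
Since $\Pi\alpha$ is continuous,
\begin{equation}\label{eq:acc}
\Pi\alpha(q)\ge G_\MH/2\qquad\text{for every }q .
\end{equation}

\begin{lemma}\label{lem:cycle}
If $G_\MH>0$, then for all sufficiently small $\theta>0$ and all $q$,
\[
\E_q\bigl[e^{\theta U(\hat q)};\ \text{the cycle fails}\bigr]\le(1-\theta/2)\,e^{\theta U(q)} .
\]
\end{lemma}

\begin{proof}
For $B>0$, let $X=-B$ on success and $X=\max\{U(\hat q)-U(q),-B\}$ on failure.
We have $X^+\le|p|^2/2+(H(Y_\tau)-H(q,p))^+$.
By Lemma~\ref{lem:orbit}, $X^+$ has an exponential moment that is bounded uniformly in $q$ and $B$.
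It suffices to find $B$ such that $\E_qX\le-1$ for all $q$, since then $\E_qe^{\theta X}\le1-\theta+C\theta^2$ for small $\theta$.
We show that $\inf_q\E_qX^-$ can be made arbitrarily large.

By \eqref{eq:acc} there are $c_0,C_0>0$ such that, for every $q$, the momenta with $|p|^2/2\le C_0$ and $\Delta H(q,p)\le C_0$ have probability at least $c_0$.
Condition on such a $p$, and put $a=(q,p)$.

Consider a state $b$ with $\lambda(b)>\Lambda\ge\max\{\gamma,2\}$.
If $r(b)\ge\lambda(b)/2$, the next event from $b$ is a leapfrog jump before $\tau$ with probability at least $1/4$.
Otherwise $r(\s b)=\lambda(b)$, and with probability at least $1/8$ the next two events are a flip and a leapfrog jump before $\tau$.
In both cases the leapfrog jump has rate above $\Lambda/2$.
Since $g(t)\le\max\{1,t\}$, it lowers $H$ by at least $\log(\Lambda/2)$.
By the strong Markov property and Lemma~\ref{lem:orbit}, with probability at least $1/2$ the rest of the cycle raises $H$ by at most a constant.
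So there is $C_1$ such that, once the cycle is at such a state $b\in\{a,Ta\}$,
\[
X^-\ge\min\{B,\log\Lambda-C_1\}\quad\text{with conditional probability at least }1/16 .
\]

Fix $\Lambda_1,\Lambda_2\ge\max\{\gamma,2\}$.
If $\lambda(a)\le\Lambda_1$, the first event is the jump to $Ta$ with probability at least $c_1=e^{-C_0}/(\Lambda_1+\gamma)$.
Therefore
\[
\E[X^-\mid p]\ge
\begin{cases}
\frac1{16}\min\{B,\log\Lambda_1-C_1\},&\lambda(a)>\Lambda_1,\\[2pt]
\frac{c_1}{16}\min\{B,\log\Lambda_2-C_1\},&\lambda(a)\le\Lambda_1,\ \lambda(Ta)>\Lambda_2,\\[2pt]
Bc_1\gamma/(\Lambda_2+\gamma),&\lambda(a)\le\Lambda_1,\ \lambda(Ta)\le\Lambda_2,
\end{cases}
\]
where the last line comes from the probability of success.
Choosing $\Lambda_1$, then $\Lambda_2$, then $B$ makes all three bounds as large as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}(ii)]
Start $Z$ at $a$.
Let $\sigma_j$ be the $j$th refreshment time and $q_j$ the position at that time.
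Let $I$ be the first $j\ge1$ for which the cycle on $[\sigma_j,\sigma_{j+1})$ succeeds.
For small $\theta$, Lemmas~\ref{lem:orbit} and~\ref{lem:cycle} give
$\E_a[e^{\theta U(q_j)};I\ge j]\le C(1-\theta/2)^je^{\theta H(a)}$.
Combining this with a Poisson tail bound, the event $F=\{\sigma_{I+1}\le t,\ U(q_I)\le x\}$ satisfies
\[
\PP_a(F^c)\le Ce^{\theta H(a)}(e^{-ct}+e^{-\theta x}).
\]
A successful cycle from $q$ ends at $\hat q=q+\ep p-\ep^2\nabla U(q)/2$.
Given the duration of the cycle, Lemma~\ref{lem:orbit} bounds the Lebesgue density of $\hat q$ on the event of success by
\[
Ce^{-|p|^2/2}e^{H(q,p)-H(T(q,p))}\le Ce^{U(q)-U(\hat q)} .
\]
Hence, given all refreshment times, the law of $Z_{\sigma_{j+1}}$ restricted to $\{I=j,\,U(q_j)\le x\}$ is at most $Ce^x\pi$.
The subsequent evolution preserves $\pi$.
Summing over the $j$ with $\sigma_{j+1}\le t$ and averaging, the law of $Z_t$ restricted to $F$ has $\pi$-density at most $Cte^x$.
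This density has integral at most one, so its $L^2$ norm is at most $(Cte^x)^{1/2}$.
The event $F$ is determined by time $t$, so Theorem~\ref{thm:main} gives
\[
\|P_{2t}(a,\cdot)-\pi\|_{\mathrm{TV}}\le Ce^{\theta H(a)}(e^{-ct}+e^{-\theta x})+C(te^x)^{1/2}e^{-\gamma Gt/6}.
\]
Here $G>0$ by Theorem~\ref{thm:compare}.
Take $x=\gamma Gt/6$.
\end{proof}

\section{Verifying the criterion: Proofs of Theorem~\ref{thm:tails} and Proposition~\ref{prop:bjs}}

The first lemma is a functional form of the usual argument that combines isoperimetry with overlap of nearby transitions; see e.g.\ \citet{ALPW}.

\begin{lemma}\label{lem:smooth}
Let $\nu$ satisfy a Poincar\'e inequality and let $P$ be $\nu$-reversible.
If $P(q,\dd y)\ge c\,\ind\{|y-\phi(q)|\le\ep\}\,\dd y$ for all $q$ and some Lipschitz map $\phi$, then $P$ has a positive spectral gap.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth probability density supported in the ball of radius $\ep$.
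For bounded $f$ put $h(q)=\int\chi(y-\phi(q))f(y)\,\dd y$.
Since $\int\chi=1$ and $\int\nabla\chi=0$, for almost every $q$,
\[
|h(q)-f(q)|^2+|\nabla h(q)|^2\le C\int(f(y)-f(q))^2P(q,\dd y).
\]
Hence $\Var_\nu(f)\le2\|f-h\|^2+2\Var_\nu(h)\le C\cE_P(f)$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $L=1$, let $U$ satisfy the first hypothesis of Theorem~\ref{thm:tails}, and let $\ep^2M<4$.
Then $\Delta H$ is bounded above on $\{|p|\le1\}$.
If $0\preceq\nabla^2U\preceq MI$ everywhere and $\ep^2M\le2$, then $\Delta H\le\ep^2M|p|^2/4$.
\end{lemma}

\begin{proof}
Put $\delta=q'-q$ and $D=\nabla U(q')-\nabla U(q)$.
Expanding $|p'|^2$, as in the supplement of \citet{JSSS}, gives
\begin{equation}\label{eq:dH}
\Delta H=U(q')-U(q)-\delta\cdot\nabla U(q')+\tfrac\ep2\,p\cdot D+\tfrac{\ep^2}8|D|^2 .
\end{equation}
We adapt the proof of co-coercivity \citep[Theorem~2.1.5]{Nes}.
Let $|p|\le1$ and $z=q+D/M$.
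The Hessian is globally bounded, and any segment meets the exceptional ball in a set of bounded length.
Taylor's formula therefore gives
\begin{align*}
U(z)&\le U(q)+\nabla U(q)\cdot(z-q)+\tfrac M2|z-q|^2+C|z-q|,\\
U(z)&\ge U(q')+\nabla U(q')\cdot(z-q')-C|z-q'|\,\ind\{[q',z]\text{ meets the ball}\}.
\end{align*}
Suppose that $[q',z]$ meets the ball and $\delta\ne0$.
Then some $y\in[q,q']$ lies within $|D|/M$ of the ball, so $|\nabla U(y)|\le C(1+|D|)$.
With $n=\delta/|\delta|$, convexity outside the ball gives $n\cdot\nabla U(q')\ge n\cdot\nabla U(y)-C$.
Hence $n\cdot\nabla U(q)\ge-C(1+|D|)$, and
\[
|\delta|=\ep\,n\cdot p-\tfrac{\ep^2}2\,n\cdot\nabla U(q)\le C(1+|D|).
\]
So in all cases both error terms are at most $C(1+|D|)$.
Subtracting the two inequalities and inserting the result in \eqref{eq:dH},
\[
\Delta H\le-\Bigl(\frac1{2M}-\frac{\ep^2}8\Bigr)|D|^2+\frac\ep2|p||D|+C(1+|D|).
\]
This is bounded above when $\ep^2M<4$.
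If there is no exceptional ball, the same inequality holds for all $p$ with $C=0$.
Maximizing over $|D|$ then gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Let the exceptional ball be $\{|q|\le r_0\}$, and let $n$ be a unit vector.
Suppose that $n\cdot\nabla U(sn)\le0$ for all $s>r_0$.
Then $U$ is bounded above on the ray $\{sn:s\ge r_0+2\}$ and on the unit ball around its endpoint.
As $U$ is convex on $\{q\cdot n>r_0\}$, it is bounded above on their convex hull.
This set has infinite volume, contradicting the integrability of $e^{-U}$.
So the function $s\mapsto n\cdot\nabla U(sn)$, which is nondecreasing for $s>r_0$, is eventually positive.
By continuity and compactness of the sphere, $q\cdot\nabla U(q)\ge c|q|$ for all large $|q|$.

This condition implies that $U$ is bounded below and that $\nu$ satisfies a Poincar\'e inequality \citep[Corollary~1.6]{BBCG}.
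By Lemma~\ref{lem:energy}, MALA satisfies the hypothesis of Lemma~\ref{lem:smooth} with $\phi(q)=q-\ep^2\nabla U(q)/2$.
Thus $G_\MH>0$, and Theorems~\ref{thm:main}--\ref{thm:iff} give both conclusions.

For sharpness, rearrange \eqref{eq:dH} into the standard identity
\begin{equation}\label{eq:trap}
\Delta H=\Bigl[U(q')-U(q)-\tfrac12\delta\cdot\bigl(\nabla U(q)+\nabla U(q')\bigr)\Bigr]+\tfrac{\ep^2}8\bigl(|\nabla U(q')|^2-|\nabla U(q)|^2\bigr).
\end{equation}
For quadratic $U$ the square bracket vanishes.
If $\ep^2M>4$ then $|1-\ep^2M/2|>1$.
So for fixed $p$ we have $\Delta H\to\infty$ as $q\to\infty$ along an eigenvector for $M$.
By \eqref{eq:acc}, $G_\MH=0$.
Then $G=0$ by Theorem~\ref{thm:compare}, and Theorem~\ref{thm:main} excludes both conclusions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bjs}]
The Poincar\'e inequality gives $\nu$ a finite second moment, so $\tilde\mu$ has finite mean rate.
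The map $\phi(q)=q-2\ep\nabla U(q)/(1+|\nabla U(q)|^2)^{1/2}$ is Lipschitz.
If $|y-\phi(q)|\le\ep$, then $|y-q|\le3\ep$ and
\[
U(y)-U(q)\le\ep|\nabla U(q)|-\frac{2\ep|\nabla U(q)|^2}{(1+|\nabla U(q)|^2)^{1/2}}+C\le C .
\]
So Lemma~\ref{lem:smooth} applies to random walk Metropolis.
Conclude by Theorems~\ref{thm:compare}(i) and~\ref{thm:main}.
\end{proof}

\section{Relaxation time of FFF: Proof of Theorem~\ref{thm:rate}}

We show that $G$ is bounded below by a universal constant.
In this section all constants are universal and independent of $\vartheta\le1/2$.
The hypotheses give
\begin{equation}\label{eq:small}
\ep^2Md\le\vartheta,\qquad \ep^3(M^{3/2}d^{1/2}+Nd^{3/2})\le\vartheta\gamma,\qquad\gamma\le1 .
\end{equation}

\subsection{Discretization error}
Let $T_s$ be the leapfrog step of size $s\in[0,\ep]$.
For any function $F$ on $S$, including $q$ and $p$, write $F_s=F\circ T_s$.
Put $\zeta=\nabla U(q)$, $W=\nabla^2U(q)$ and $y=1+|p|+\ep|\zeta|$, and define
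\[
\Theta=N\ep^3y^3+\ep^4M^2y^2+\ep^3M|\zeta|+\ep^4M|\zeta|^2+\ep^3|p\cdot W\zeta| .
\]
Let $\eta=\min\{1,\Theta\}$ and $\Omega=\{\Theta<1\}$.
All three are $\s$-invariant.

\begin{lemma}\label{lem:disc}
With dots denoting derivatives in $s$,
\[
C^{-1}\Theta\le\Theta_s\le C\Theta,\quad |H_s-H|\le C\Theta,\quad |\dot q_s-p_s|\le\Theta^{1/2},\quad |\dot p_s+\zeta_s|\le\Theta/\ep .
\]
Moreover, for $F\in L^1(\pi)$,
\begin{equation}\label{eq:cov}
\int_\Omega|F_s|\,\dd\pi\le C\pi(|F|),\qquad\Bigl|\int_\Omega F_s\,\dd\pi-\pi(F)\Bigr|\le C\pi(\eta|F|).
\end{equation}
\end{lemma}

\begin{proof}
We have $|q_s-q|\le\ep y$, $|\zeta_s-\zeta|\le\ep My$ and $|p_s-p|\le\ep(|\zeta|+|\zeta_s|)/2$.
Since $\ep^2M\le1$, it follows that $y_s\le4y$ and that the first four terms of $\Theta_s$ are at most $C\Theta$.
For the fifth, changing one factor at a time gives
\[
\ep^3|p_s\cdot W_s\zeta_s-p\cdot W\zeta|\le\ep^4M(|\zeta|^2+|\zeta_s|^2)+N\ep^4y^2|\zeta_s|+\ep^4M^2y^2\le C\Theta .
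\]
So $\Theta_s\le C\Theta$, and the reverse bound follows from $T_s^{-1}=\s T_s\s$.

In \eqref{eq:trap} with step $s$, the square bracket is a trapezoidal error and has modulus at most $N\ep^3y^3$.
Also
\[
\bigl||\zeta_s|^2-|\zeta|^2-2\zeta\cdot W(sp-s^2\zeta/2)\bigr|\le N|\zeta|\ep^2y^2+\ep^2M^2y^2 .
\]
Hence $|H_s-H|\le C\Theta$.
The two derivative bounds follow from
\[
\dot q_s-p_s=\tfrac s2(\zeta_s-\zeta),\qquad
\dot p_s+\zeta_s=\tfrac12\bigl(\zeta_s-\zeta-W_s(q_s-q)\bigr)+\tfrac{s^2}4W_s\zeta .
\]
Finally, $T_s$ preserves volume.
So the image of $\ind_\Omega\pi$ under $T_s$ has $\pi$-density $\ind_\Omega(a)e^{H(T_sa)-H(a)}$ at the point $T_sa$.
This differs from $1$ by at most $C\eta(a)\le C\eta(T_sa)$, which proves \eqref{eq:cov}.
\end{proof}

The error $\eta$ is not uniformly small, but it is small as a multiplier on Sobolev functions.

\begin{lemma}\label{lem:mult}
Let $\bar\eta=(\Pi(\eta^4))^{1/4}$.
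For bounded Lipschitz $F$ on $\R^d$,
\[
\|\bar\eta F\|\le C\vartheta^{1/3}\bigl(\gamma\|F\|+\ep\|\nabla F\|\bigr).
\]
\end{lemma}

\begin{proof}
Put $\ell_1=\ep^3M$, $\ell_2=\ep^2M^{1/2}$ and $\ell_3=\ep^2N^{1/3}$.
Given $q$, the variable $p\cdot W\zeta$ is centred Gaussian with standard deviation at most $M|\zeta|$.
Therefore
\[
\bar\eta\le C\Bigl(N\ep^3d^{3/2}+\ep^4M^2d+\sum_{k=1}^3\min\{1,\ell_k|\zeta|\}^k\Bigr).
\]
By \eqref{eq:small}, each of the first two terms is at most $\vartheta\gamma$, and
\[
(\ell_k^2Md)^{k/2}\le\vartheta\gamma,\qquad \ell_k\le\vartheta^{1/3}\ep\qquad(k=1,2,3).
\]
Integration by parts gives $\int|\zeta|^2F^2\dd\nu=\int(F^2\operatorname{tr}W+2F\,\zeta\cdot\nabla F)\,\dd\nu$.
By Young's inequality,
\[
\int|\zeta|^2F^2\,\dd\nu\le2Md\|F\|^2+4\|\nabla F\|^2 .
\]
Fix $k$, and put $\xi=\min\{1,\ell_k|\zeta|\}$, $z=\ell_k^2Md\le1$ and $I_j=\|\xi^jF\|^2$.
Apply the last inequality to $\xi^jF$ and use $|\nabla\xi|\le\ell_kM$ to get
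\[
I_{j+1}\le2zI_j+8j^2z^2I_{j-1}+8\ell_k^2\|\nabla F\|^2\qquad(j=0,1,2),
\]
where the middle term is absent for $j=0$.
Thus $I_k\le C(z^k\|F\|^2+\ell_k^2\|\nabla F\|^2)$, and the claim follows.
\end{proof}

\subsection{Conductance of the refreshment chain}
\begin{lemma}\label{lem:key}
If $\vartheta$ is a sufficiently small universal constant, then for all bounded $f$ and all bounded Lipschitz $h$ on $\R^d$,
\[
\Var_\nu(h)^{1/2}\le C\bigl(\cE_K(f)^{1/2}+\|f-h\|+\ep\|\nabla h\|\bigr).
\]
\end{lemma}

\begin{proof}
Shifting and scaling $f$ and $h$ together, assume $\nu(h)=0$ and $\|h\|=1$.
We may also assume $\ep\|\nabla h\|\le1$.

\emph{The test function.}
Let $\mathcal D=\Delta-\nabla U\cdot\nabla$.
We recall why $\mathcal DC_c^\infty$ is dense in $L^2_0(\nu)$.
A function $v$ orthogonal to it lies in $H^1_{\mathrm{loc}}$ by elliptic regularity, and satisfies $\|\nabla(\xi v)\|=\|v\nabla\xi\|$ for all cutoffs $\xi$, so it is constant.
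Choose $w\in C_c^\infty$ with $\|\mathcal Dw+h\|\le1/2$.
Bochner's identity
\[
\|\mathcal Dw\|^2=\|\nabla^2w\|^2+\int\nabla w\cdot W\nabla w\,\dd\nu,
\]
with the Hilbert--Schmidt norm on matrices, gives $\|\nabla^2w\|\le2$.
The Poincar\'e inequality gives $\sqrt m\,\|\nabla w\|\le\|\mathcal Dw\|$, so $\gamma\|\nabla w\|\le2\ep$.
Define
\[
\varphi=p\cdot\nabla w,\qquad \psi=p\cdot\nabla^2w\,p-\zeta\cdot\nabla w,\qquad
\chi=\eta^{1/2}|\nabla^2w\,p|+\eta|\nabla w|/\ep .
\]
Then $\Pi\psi=\mathcal Dw$ and $\|\psi\|^2=\|\mathcal Dw\|^2+2\|\nabla^2w\|^2$.
Hence $\langle h,\psi\rangle\le-1/2$ and $\|\psi\|\le4$.
Apply Lemma~\ref{lem:mult} to $|\nabla w|$ and to $h$, and use the Cauchy--Schwarz inequality in $p$.
This gives
\[
\|\eta\varphi\|+\|\eta\nabla w\|\le C\vartheta^{1/3}\ep,\qquad \|\eta^{1/2}h\|^2\le\|\eta h\|\le C\vartheta^{1/3}.
\]
Consequently $\|\chi\|\le C$ and $\pi(|h|\chi)\le C\vartheta^{1/6}$.
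By Lemma~\ref{lem:disc}, $|\dot\varphi_s-\psi_s|\le C\chi_s$ on $\Omega$.

\emph{Summation by parts.}
For $v\in L^2(\pi)$ define
\begin{equation}\label{eq:Lambda}
\Lambda(v)=\int_\Omega(v_\ep-v)\varphi\,\dd\pi
=\int_\Omega\bigl((v\varphi)_\ep-v\varphi\bigr)\dd\pi-\int_0^\ep\!\!\int_\Omega v_\ep\dot\varphi_s\,\dd\pi\,\dd s .
\end{equation}
By \eqref{eq:cov}, the first term on the right has modulus at most $C\pi(\eta|v\varphi|)\le C\vartheta^{1/3}\ep\|v\|$.
The second has modulus at most $C\ep\|v\|(\|\psi\|+\|\chi\|)$.
Thus
\begin{equation}\label{eq:L1}
|\Lambda(v)|\le C\ep\|v\| .
\end{equation}

Now take $v=h$.
Almost everywhere on $\Omega$ we have $|\dot h_s|\le(|p\cdot\nabla h|+|\nabla h|)_s$, so $\|\ind_\Omega(h_\ep-h_s)\|\le C\ep\|\nabla h\|$.
In the inner integral of \eqref{eq:Lambda}, replace $h_\ep$ by $h_s$, then $\dot\varphi_s$ by $\psi_s$, and then apply \eqref{eq:cov} to $h\psi$.
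The three errors are at most $C\ep\|\nabla h\|$, $C\pi(|h|\chi)$ and $C\|\eta h\|\|\psi\|$.
Therefore
\begin{equation}\label{eq:L2}
\Lambda(h)\ge\ep\bigl(\tfrac12-C\vartheta^{1/6}-C\ep\|\nabla h\|\bigr).
\end{equation}

\emph{The resolvent equation.}
Let $u$ be as in Lemma~\ref{lem:basic}.
On $\Omega$, both $r$ and $r\circ\s$ lie in $[e^{-C\eta},e^{C\eta}]$, whatever the balancing function.
So $r\ge c$ and $\lambda_\s\le C\eta$ there.
Since $f\circ\s=f$, equation \eqref{eq:res} reads
\[
r\,(u_\ep-u)=\gamma(u-f)-\lambda_\s\bigl((u-f)\circ\s-(u-f)\bigr).
\]
Hence $|\Lambda(u)|\le C\|u-f\|(\gamma\|\varphi\|+\|\eta\varphi\|)\le C\ep\|u-f\|$.
Write $\Lambda(h)=\Lambda(u)+\Lambda(h-u)$ and use \eqref{eq:L1} and \eqref{eq:L2}.
For small $\vartheta$ this gives
\[
\tfrac14\le C\bigl(\|u-f\|+\|f-h\|+\ep\|\nabla h\|\bigr).
\]
Finally, $\|u-f\|^2\le\cE_K(f)$ by \eqref{eq:dir}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
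Let $\nu(A)\le1/2$ and $f=\ind_A$.
Let $k(q)$ be the probability that the MALA proposal from $q$ lies in $A$.
The proposal is Gaussian with covariance $\ep^2I$ and a $1$-Lipschitz mean, so $k$ is $\ep^{-1}$-Lipschitz.
Put $h=\min\{1,(3k-1)^+\}$ and
\[
D=\{q\in A:k(q)\le2/3\}\cup\{q\notin A:k(q)\ge1/3\}.
\]
Outside $D$ we have $h=f$ and $\nabla h=0$.
So $\|f-h\|^2+\ep^2\|\nabla h\|^2\le10\,\nu(D)$.

By Lemma~\ref{lem:energy}, MALA rejects with probability at most $\ep^2Md/4\le1/6$ from every point.
From a point of $D$ it therefore crosses between $A$ and $A^c$ with probability at least $1/6$.
With Theorem~\ref{thm:compare}(i), this gives $\nu(D)\le12\,\cE_\MH(f)\le36\,\cE_K(f)$.
Lemma~\ref{lem:key} now yields
\[
\tfrac12\nu(A)\le\Var_\nu(f)\le2\|f-h\|^2+2\Var_\nu(h)\le C\cE_K(f).
\]
By (R1), $G\ge c$.
Theorem~\ref{thm:main} gives $\trel\le C/\gamma$, and substituting the largest $\ep$ allowed by \eqref{eq:step} gives \eqref{eq:rate}.
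\end{proof}

\section{Cost of flips: Proof of Theorem~\ref{thm:lower}}

All constants in this section are universal.
The following bound shows that flips slow the position down in the same way as refreshments.

\begin{lemma}\label{lem:flip}
For FFF and bounded $f$ on $\R^d$, let $\psi=r\,(f\circ T-f)$ and $D=|r-r\circ\s|$.
Then
\[
\gamma\cE_K(f)\le2\cE(f)+2\int\frac{\psi^2}{\gamma+D}\,\dd\pi .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:res}, $\gamma\cE_K(f)=-\int f(a)(u(b)-u(a))\,\dd J$.
The symmetry of $J$ turns this into $-\langle\psi,u\circ\s\rangle$, and the equality of its marginals turns it into $2\cE(f,u)+\langle\psi,u\rangle$.
Averaging the two expressions, with $u_o=(u-u\circ\s)/2$,
\[
\gamma\cE_K(f)=\cE(f,u)+\langle\psi,u_o\rangle .
\]
The flips contribute $2\pi(\lambda_\s u_o^2)=\pi(Du_o^2)$ to $\cE(u)$, and $\|u_o\|\le\|u-f\|$.
By \eqref{eq:dir}, both $\cE(u)$ and $\pi((\gamma+D)u_o^2)$ are therefore at most $\gamma\cE_K(f)$.
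Apply the Cauchy--Schwarz inequality to each term of the last display.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\ep^2M>4$, the proof of Theorem~\ref{thm:tails} shows that $G_\MH=0$ and $\trel=\infty$.
So assume $x_i=\ep^2\omega_i\le4$ for all $i$, and put $z_i=\omega_i^{1/2}q_i$.
By \eqref{eq:trap}, $\Delta H=E+O$, where the even and odd parts in $p$ are
\[
E=\sum_i\frac{x_i^2}8\Bigl(p_i^2-\bigl(1-\tfrac{x_i}4\bigr)z_i^2\Bigr),\qquad
O=\frac14\sum_ix_i^{3/2}\bigl(1-\tfrac{x_i}2\bigr)z_ip_i .
\]
For $g(t)=\sqrt t$ this gives $\lambda=e^{(|O|-E)/2}$ and $D=\lambda(1-e^{-|O|})$.
Since $\pi(e^{-\Delta H})=1$, we have $\pi(\lambda^2)\le2$ and $\pi(e^{-E})\le1$.

Let $f$ be $q_1$ truncated at $\pm n$, so that $\Var_\nu(f)\to1/m$ as $n\to\infty$.
Then $|f\circ T-f|\le\ep\xi$ with $\xi=|p_1|+|z_1|$.
Hence $\cE_\MH(f)\le\cE(f)\le\ep^2\pi(\lambda\xi^2)\le C/M$.
This proves the claim for MALA.

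On $\{|O|>1\}$ we have $D\ge\lambda/2$.
On $\{|O|\le1\}$ we have $\gamma+D\ge\gamma^{1/3}(\lambda|O|/2)^{2/3}$.
Therefore
\begin{equation}\label{eq:split}
\int\frac{\psi^2}{\gamma+D}\,\dd\pi\le C\ep^2+C\ep^2\gamma^{-1/3}\int\xi^2|O|^{-2/3}e^{-2E/3}\,\dd\pi .
\end{equation}
The measure $e^{-2E/3}\pi$ has mass at most one, by Jensen's inequality.
On $[0,4]$ we have $0\le x^2(1-x/4)/4\le16/27$ and $x^2/4\le4$.
So after normalization this measure makes all $z_i$ and $p_i$ independent centred Gaussians with variances in $[1/5,3]$.

At least one of $|1-\ep^2M/2|$ and $|1-\ep^2M/4|$ is $1/3$ or more.
Thus there is a set $\mathcal I\subset\{2,\dots,d\}$ of at least $d/4$ indices with $|1-x_i/2|\ge1/3$.
Given all variables except $(p_i)_{i\in\mathcal I}$, the variable $O$ is Gaussian with variance at least $c\,\ep^6M^3\sum_{i\in\mathcal I}z_i^2$.
A Gaussian variable $X$ with any mean satisfies $\E|X|^{-2/3}\le C\Var(X)^{-1/3}$.
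A chi-squared variable with $k\ge1$ degrees of freedom has moment of order $-1/3$ at most $Ck^{-1/3}$.
Hence the last integral in \eqref{eq:split} is at most $C(\ep^6M^3d)^{-1/3}$.
Applying Lemma~\ref{lem:flip} and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:gG}
\gamma G\le\frac C\kappa\bigl(1+(\gamma d)^{-1/3}\bigr).
\end{equation}

It remains to exclude very small $\gamma$.
The function $p_1^2+(1-x_1/4)z_1^2$ is conserved by $T$ and by $\s$.
Its centred version $v$ therefore satisfies $\cL v=0$ and $\|\cA v\|\le\gamma\|v\|$.
By \eqref{eq:sv}, $1/\gamma\le2\trel$.
Theorem~\ref{thm:main} then gives $1/(\gamma G)\le2\trel+1/\gamma\le4\trel$.
Inserting both bounds in \eqref{eq:gG},
\[
\kappa\le C\,\trel\bigl(1+(\trel/d)^{1/3}\bigr).
\]
So either $\trel\ge c\kappa$ or $\trel^{4/3}\ge c\kappa d^{1/3}$, as claimed.
\end{proof}

\end{document}
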